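\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{infcorollary}{Informal Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathcal{P}}

\title{Approximate EFkX outside One Bundle Size,\\ and the Exact Threshold for EFkX Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results on envy-freeness up to any $k$ goods (EFkX). First, every instance with additive valuations has a full EF1 allocation in which every agent is $\frac{2k+1}{2k+2}$-EFkX towards every bundle whose size is not exactly $k+1$. For $k=1$, this is $3/4$-EFX towards all bundles other than pairs. We do not remove this exception, so the best unconditional factor for EFX remains $1/\sqrt2$. Second, we determine exactly how many agents a graph instance can have while still being guaranteed an EFkX orientation. Every simple graph with at most $4k-1$ vertices has one, for arbitrary monotone valuations, and it can be found in polynomial time. With $4k$ vertices, no positive approximation factor can be guaranteed, even for additive valuations.
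\end{abstract}

\section{Introduction}

An allocation of indivisible goods is \emph{envy-free up to any good (EFX)} if no agent prefers a proper subset of another agent's bundle to her own bundle \citep{CKM19}. Such allocations can fail to exist for submodular valuations \citep{AMM26}. For additive valuations they exist for three agents \citep{CGM24} and, by a recent preprint, for four \citep{Four26}. The general additive case is open.

Two relaxations measure the distance to an answer:
\begin{itemize}
\item[-] \emph{$\alpha$-EFX} asks that an agent's own value be at least an $\alpha$ fraction of the value of any such subset. The factor $0.618$ of \citet{AMN20} was recently raised to $1/\sqrt2$ by \citet{AAA26}.
\item[-] \emph{EFkX} only considers subsets that omit $k$ goods \citep{ARS22}.
\end{itemize}
\citet{FKW26} combined the two and obtained $\frac{k+1}{k+2}$-EFkX allocations for all $k\ge2$. \citet{AKMV26} improved the factor to $(\sqrt{4k^2+1}-1)/(2k)$, which is about $0.781$ for $k=2$.

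A second line of work concerns instances given by a graph, whose vertices are the agents and whose edges are the goods \citep{CFKS23}. There one would like an \emph{orientation}, which gives each edge to one of its endpoints. EFX orientations need not exist \citep{CFKS23}, and \citet{FKW26} gave an instance with $4k+2$ vertices that has no EFkX orientation. In the other direction, balancing the in-degrees trivially gives an EFkX orientation when there are at most $2k+1$ vertices. This leaves a gap of a factor of two.

\subsection{Our Contribution}

The main goal in this area is a better unconditional guarantee for additive valuations, and we fall short of it. What we show is that a better factor is attainable towards all bundles except those of a single size.

\begin{inftheorem}\label{inf:approx}
For every $k\ge1$ and any number of additive agents, there is a full EF1 allocation in which every agent is $\frac{2k+1}{2k+2}$-EFkX towards every bundle whose size is not $k+1$.
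\end{inftheorem}

For $k=1$ the allocation is in particular $3/4$-EF2X, which is the guarantee of \citet{FKW26}. The theorem shows that the second removal in that guarantee is needed only for bundles of exactly two goods. It also gives a genuine $3/4$-EFX allocation for a class of valuations.

\begin{infcorollary}\label{inf:gap}
If no agent has two positive values whose ratio lies strictly between $4/3$ and $3$, then a full allocation that is both EF1 and $3/4$-EFX exists.
\end{infcorollary}

For orientations we close the gap completely.

\begin{inftheorem}\label{inf:orient}
An EFkX orientation exists for all simple graphs on $n$ vertices and all monotone valuations if and only if $n\le 4k-1$. In that range it can be computed in polynomial time.
\end{inftheorem}

\subsection{An overview of our techniques}

For Informal Theorem~\ref{inf:approx} we use the approach of \citet{AKMV26}: optimize the Nash welfare with a penalty for allocated goods, then finish with envy cycle elimination. At the optimum, each allocated good carries a substantial share of its owner's value, and that share bounds what the good is worth to everyone else. Our contribution is the choice of penalty together with a convexity estimate, which succeeds for every bundle size other than $k+1$.

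For Informal Theorem~\ref{inf:orient}, we join each agent to her two favorite edges. The resulting bipartite graph splits into two matchings, and one of them gives at least half of the agents their first choice. This leads to an orientation in which at most half of the agents are envied. Only the edges between envied agents then need to be balanced. The matching lower bound is the construction of \citet{FKW26}, with a sharper count.

\subsection{Further Related Work}

\citet{CKMS21} obtain exact EFX allocations that leave fewer than $n$ goods unallocated. \citet{ZM24} study which graphs have EFX orientations for all valuations, and \citet{DEGK24} show that EF1 orientations always exist. Deciding whether an EFkX orientation exists is NP-complete for every fixed $k$ \citep{CFKS23,FKW26}.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, which is \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. We write $v_i(g)$ for $v_i(\{g\})$. The valuation is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$.

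A \emph{partial allocation} $\X=(X_1,\dots,X_n)$ consists of disjoint bundles. Its \emph{pool} $\PP(\X)$ is the set of remaining goods, and $\X$ is \emph{full} if the pool is empty. Agent $i$ \emph{envies} agent $j$ if $v_i(X_j)>v_i(X_i)$. The allocation is \emph{EF1} if, whenever $i$ envies $j$, some $g\in X_j$ satisfies $v_i(X_j\setminus\{g\})\le v_i(X_i)$.

\begin{definition}[$\alpha$-EFkX]
Agent $i$ is \emph{$\alpha$-EFkX towards} a bundle $B$ if $v_i(X_i)\ge\alpha\, v_i(B\setminus Y)$ for every $Y\subseteq B$ with $|Y|=k$. An allocation is \emph{$\alpha$-EFkX} if this holds for every agent and every other agent's bundle. We omit $\alpha$ when $\alpha=1$ and $k$ when $k=1$.
\end{definition}

The condition holds automatically when $|B|\le k$. The removed goods are allowed to have value zero.

\subsection{Completing a partial allocation}

The next lemma is the standard analysis of envy cycle elimination \citep{LMMS04}; see also \citet{MS23} and \citet{FKW26}. We state it for each bundle separately.

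\begin{lemma}\label{lem:complete}
Let the valuations be additive, let $\beta\ge1$, and let $\X$ be an EF1 partial allocation with $v_i(g)\le(\beta-1)v_i(X_i)$ for all $i\in N$ and $g\in\PP(\X)$. Then there is a full EF1 allocation $\X'$ with $v_i(X_i')\ge v_i(X_i)$ for all $i$, in which every bundle $B$ is either a bundle of $\X$ or satisfies $v_i(B)\le\beta\, v_i(X_i')$ for all $i$.
\end{lemma}

\begin{proof}
While the pool is nonempty, rotate bundles along envy cycles until some bundle is unenvied, and add a good from the pool to that bundle. No agent's value ever decreases.

Suppose that a final bundle $B$ received a good, and let $g$ be the last one it received. At that moment nobody envied $B\setminus\{g\}$, so $v_i(B\setminus\{g\})\le v_i(X_i')$ for every $i$. This gives EF1 towards $B$, and adding $v_i(g)\le(\beta-1)v_i(X'_i)$ gives the stated bound. The remaining bundles are bundles of $\X$, and EF1 towards them is preserved.
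\end{proof}

\section{Approximate EFkX allocations}

In this section the valuations are additive. Fix $k\ge1$ and let
\[
\delta=\frac1{2k+2},\qquad \alpha=1-\delta=\frac{2k+1}{2k+2},\qquad \beta=\frac1\alpha=1+\frac1{2k+1}.
\]

\begin{theorem}\label{thm:approx}
There is a full EF1 allocation in which every agent is
\begin{itemize}
\item[(i)] $\frac{2k+1}{2k+2}$-EFkX towards every bundle whose size is not $k+1$, and
\item[(ii)] $\frac{k}{k+2}$-EFkX towards every bundle of size $k+1$.
\end{itemize}
\end{theorem}

\subsection{Penalized Nash welfare}

We first reduce to the case in which the agents can be matched to distinct goods that they value positively. Take a maximum matching in the bipartite graph of positive values. Let $L$ be the set of agents reachable by alternating paths from unmatched agents, including the unmatched agents themselves. Let $T$ be the set of goods valued positively by some agent of $L$. By maximality, every good of $T$ is matched, and its partner lies in $L$. Give each of these goods to its partner.

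If $L=N$, the remaining goods are worthless to everyone. We give them to an unmatched agent, and the result is EFX. Otherwise, the agents of $N\setminus L$ are matched to positively valued goods of $M\setminus T$. The agents of $L$ hold at most one good each and value $M\setminus T$ at zero. Hence all comparisons involving $L$ hold, and it suffices to solve the instance $(N\setminus L,M\setminus T)$.

From now on we assume that such a matching exists. Let $\X$ be a partial allocation that maximizes
\[
\Phi(\X)=\prod_{i\in N}\alpha^{|X_i|}\,v_i(X_i),
\]
and among the maximizers has the fewest allocated goods. Write $u_i=v_i(X_i)$, which is positive. For $g\in X_j$, let $s(g)=v_j(g)/u_j$ be the \emph{share} of $g$. The shares in each bundle sum to $1$. Let $p(s)=s/(1-s)$.

\begin{lemma}\label{lem:local}
The allocation $\X$ has the following properties.
\begin{itemize}
\item[(a)] $v_i(g)\le(\beta-1)u_i$ for every agent $i$ and every $g\in\PP(\X)$.
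\item[(b)] $s(g)>\delta$ for every allocated good $g$.
\item[(c)] If $i\ne j$, $|X_j|\ge2$ and $g\in X_j$, then $v_i(g)\le p(s(g))\,u_i$.
\item[(d)] $\X$ is EF1.
\end{itemize}
\end{lemma}

\begin{proof}
Adding a pool good $g$ to $X_i$ multiplies $\Phi$ by $\alpha(1+v_i(g)/u_i)$. This is at most $1$, which gives (a).

Returning an allocated good $g$ to the pool multiplies $\Phi$ by $(1-s(g))/\alpha$. By the tie-breaking rule this is strictly less than $1$, which gives (b).

Moving $g$ from $X_j$ to $X_i$ does not change the total penalty. Therefore $(1+v_i(g)/u_i)(1-s(g))\le1$, that is,
\begin{equation}\label{eq:transfer}
\frac{v_i(g)}{u_i+v_i(g)}\le s(g).
\end{equation}
If $|X_j|\ge2$, then $s(g)<1$ by (b), and \eqref{eq:transfer} rearranges to (c).

For (d) we use the argument of \citet{CKM19}. Let $g^*$ be agent $i$'s favorite good in $X_j$. Summing \eqref{eq:transfer} over $g\in X_j$ gives $v_i(X_j)/(u_i+v_i(g^*))\le1$. Hence $v_i(X_j\setminus\{g^*\})\le u_i$.
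\end{proof}

\subsection{Bounding the envy}

\begin{lemma}\label{lem:sizes}
Let $i\ne j$, and let $Y\subseteq X_j$ with $|Y|=k$. If $|X_j|\ge k+2$, then $v_i(X_j\setminus Y)\le\beta u_i$. If $|X_j|=k+1$, then $v_i(X_j\setminus Y)\le\frac{k+2}{k}u_i$.
\end{lemma}

\begin{proof}
Write $|X_j|=k+r$ with $r\ge1$. By Lemma~\ref{lem:local}(b) we have $(k+r)\delta<1$, so $r\le k+1$. The $r$ goods of $X_j\setminus Y$ each have share at least $\delta$, and their shares sum to at most $1-k\delta$.

The function $p$ is increasing and convex on $[0,1)$. Under these constraints, the sum of $p$ over the $r$ shares is therefore largest when $r-1$ of them equal $\delta$ and the last one equals $1-(k+r-1)\delta$. By Lemma~\ref{lem:local}(c),
\[
\frac{v_i(X_j\setminus Y)}{u_i}
\le (r-1)\,p(\delta)+p\bigl(1-(k+r-1)\delta\bigr)
=\frac{r-1}{2k+1}+\frac{k+3-r}{k+r-1}.
\]
For $r=1$ the right-hand side is $(k+2)/k$. For $2\le r\le k+1$ we have $k+r-1\le 2k$, and so
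\[
\frac{k+3-r}{k+r-1}=1-\frac{2(r-2)}{k+r-1}\le1-\frac{r-2}{2k+1}.
\]
The right-hand side is then at most $1+\frac1{2k+1}=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By parts (a) and (d) of Lemma~\ref{lem:local}, we may apply Lemma~\ref{lem:complete} to $\X$. Let $\X'$ be the resulting full EF1 allocation, and consider an agent $i$ and a bundle $B$ of $\X'$.

If $B$ is not a bundle of $\X$, then $v_i(B)\le\beta v_i(X'_i)$. This implies both (i) and (ii), since $\beta\le\frac{k+2}{k}$. If $B=X_i$, then $i$ does not envy $B$. If $B=X_j$ for some $j\neq i$, then either $|B|\le k$, or the claim follows from Lemma~\ref{lem:sizes} and $v_i(X_i')\ge u_i$.
\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that $v_i(g)/v_i(h)\notin(4/3,3)$ for every agent $i$ and all goods $g,h$ that she values positively. Then there is a full allocation that is EF1 and $3/4$-EFX.
\end{corollary}

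\begin{proof}
Take $k=1$, so that $\delta=1/4$ and $\beta=4/3$. By the proof of Theorem~\ref{thm:approx}, only the two-good bundles of $\X$ remain to be checked. Let $X_j=\{g,h\}$. Both shares exceed $1/4$, so $v_j(g)/v_j(h)<3$. By the assumption, this ratio is at most $4/3$. It equals $p(s(g))$, so Lemma~\ref{lem:local}(c) gives $v_i(g)\le\frac43u_i$ for all $i\ne j$. The same holds for $h$.
\end{proof}

\section{EFkX Orientations on Graphs}

A \emph{graph instance} is a simple graph $H=(N,M)$ with monotone valuations in which only incident edges matter. That is, $v_i(S)=v_i(S\cap M_i)$, where $M_i$ is the set of edges at $i$. An \emph{orientation} is a full allocation with $X_i\subseteq M_i$ for all $i$.

\begin{theorem}\label{thm:orient}
Let $k\ge1$.
\begin{itemize}
\item[(i)] Every graph instance with $n\le4k-1$ vertices has an EFkX orientation. It can be computed in polynomial time from the values of single edges.
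\item[(ii)] For every $n\ge4k$ and every $\alpha\in(0,1]$, some graph instance with $n$ vertices and additive valuations has no $\alpha$-EFkX orientation.
\end{itemize}
\end{theorem}

The positive part rests on the following lemma, which holds for every $n$.

\begin{lemma}\label{lem:half}
In every graph instance, one can compute in polynomial time a set $Z\subseteq N$ with $|Z|\le\lfloor n/2\rfloor$, and an assignment of at most one incident edge to each agent, with no edge assigned twice, such that the following holds. In every orientation that extends this assignment, no agent outside $Z$ is envied.
\end{lemma}

\begin{proof}
Each agent $i$ lists her incident edges in non-increasing order of value, followed by two dummy items that appear on no other list. Let $a_i$ and $b_i$ be the first and second entries of her list.

Let $\Gamma$ be the bipartite graph that joins each agent $i$ to $a_i$ and $b_i$. Every agent has degree exactly $2$ in $\Gamma$. Every item has degree at most $2$, since an edge of $H$ has two endpoints. Thus $\Gamma$ is a disjoint union of paths and even cycles. Coloring its edges alternately splits it into two matchings, each of which covers every agent. Each agent $i$ is matched to $b_i$ in exactly one of the two. So in one of them, call it $\mu$, at most $\lfloor n/2\rfloor$ agents receive their second entry.

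While some agent $i$ has $\mu(i)=b_i$ and $a_i$ is unmatched, set $\mu(i)=a_i$. This happens at most $n$ times. Let $L$ be the set of agents who still receive their second entry, so $|L|\le\lfloor n/2\rfloor$. For each $i\in L$, the item $a_i$ is matched to another agent $z(i)$. It is therefore a real edge, and $z(i)$ is its other endpoint. Put $Z=\{z(i):i\in L\}$, and assign $\mu(i)$ to agent $i$ whenever it is a real edge.

Let $\X$ be an orientation that extends this assignment, let $j\notin Z$, and let $i\ne j$. Since $H$ is simple, $X_j\cap M_i$ is either empty or consists of the single edge $e=ij$. In the first case $v_i(X_j)=0$. In the second case $e\neq\mu(i)$. Also $e\ne a_i$, because $a_i$ is held either by $i$ or by $z(i)\in Z$. Hence $e$ comes after $\mu(i)$ on the list of $i$, and in particular $\mu(i)$ is a real edge. By monotonicity,
\[
v_i(X_j)=v_i(e)\le v_i(\mu(i))\le v_i(X_i).\qedhere
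\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
(i) Take the set $Z$ and the assignment from Lemma~\ref{lem:half}. Since $n\le4k-1$, we have $|Z|\le2k-1$. Label the agents of $Z$ with distinct residues modulo $2k-1$, and orient the unassigned edges as follows.
\begin{itemize}
\item[-] An edge with an endpoint outside $Z$ goes to such an endpoint.
\item[-] An edge between two agents of $Z$ goes to the endpoint $j$ whose label, minus the label of the other endpoint, is congruent to one of $1,\dots,k-1$. Exactly one endpoint has this property.
\end{itemize}
Each agent of $Z$ receives at most one edge from the assignment and at most $k-1$ from the second rule. Her bundle has at most $k$ goods, so everyone is EFkX towards it. By Lemma~\ref{lem:half}, nobody envies the other bundles.

(ii) Take the complete graph on $4k$ vertices, and add $n-4k$ isolated vertices. Fix a perfect matching of the complete graph and call its edges \emph{heavy}. Both endpoints value a heavy edge at some $W>(4k-2)/\alpha$, and every other edge at $1$.

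Consider any orientation. The $2k$ agents who receive a heavy edge span $\binom{2k}{2}=k(2k-1)$ edges, none of which is heavy. Since $k(2k-1)>2k(k-1)$, one of these agents, say $j$, receives at least $k$ of those edges. Let $Y$ consist of $k$ of them, and let $i$ be the other endpoint of $j$'s heavy edge. Then $v_i(X_i)\le4k-2$, whereas $v_i(X_j\setminus Y)\ge W$. So $i$ is not $\alpha$-EFkX towards $X_j$.
\end{proof}

The same argument locates the threshold for multigraphs up to an additive term.

\begin{corollary}
Allow up to $q$ parallel edges between any two agents. An EFkX orientation always exists if $k\ge q\lceil (n+1)/4\rceil$. For even $n$, it need not exist if $k\le q(n-2)/4$.
\end{corollary}

\begin{proof}
Treat each class of parallel edges as a single good, and apply the construction of Theorem~\ref{thm:orient}(i) with $k'=\lceil(n+1)/4\rceil$. Every envied agent receives at most $k'$ classes, hence at most $qk'\le k$ edges.

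For the second claim, take a perfect matching of sufficiently heavy single edges, and join every other pair by $q$ edges of value $1$. The $n/2$ agents who receive heavy edges span $q\binom{n/2}{2}$ light edges. One of them therefore receives at least $q(n-2)/4\ge k$ light edges, and we conclude as in Theorem~\ref{thm:orient}(ii).
\end{proof}

\section{Future Work}

Can the exception in Theorem~\ref{thm:approx} be removed? That would give $3/4$-EFX and $5/6$-EF2X allocations for all additive instances. For $k=1$, the natural repair is to take the less valuable good out of each offending pair. However, that good can be worth more than a third of several other agents' bundles, and then Lemma~\ref{lem:complete} no longer applies. For orientations, it would be interesting to determine the threshold in terms of the maximum degree rather than the number of vertices.

\end{document}
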